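# A product identity for the sharp mediation sensitivity bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the mediator and the outcome share unmeasured causes, the usual formula for the natural direct effect is biased. Ding and VanderWeele showed that, on the risk ratio scale, it overstates the effect by at most a bounding factor built from two sensitivity parameters. We prove their theorem by expanding the integral of a product of two nonnegative terms, one for each parameter. The argument covers mediators and confounders of any type and needs no optimization, monotonicity lemma or case distinction. Making the product vanish gives a model that attains the bound.

**Keywords:** Bounding factor; E-value; Mediation; Natural direct effect; Unmeasured confounding.

## 1 Introduction

Natural direct and indirect effects separate the part of an exposure's effect that passes through a mediator from the part that does not (Robins and Greenland, 1992; Pearl, 2001). Randomizing the exposure does not identify them, because the mediator and the outcome may still be confounded. Ding and VanderWeele (2016b) bounded the resulting bias by $\gamma\delta/(\gamma+\delta-1)$, where $\gamma$ measures the association of the confounder with the exposure given the mediator, and $\delta$ its association with the outcome. The same factor governs total effects (Ding and VanderWeele, 2016a) and the E-value (VanderWeele and Ding, 2017); Ding (2023, Chapter 17) treats a binary confounder in textbook form. Later work has studied sharpness for a fixed observed distribution (Sjölander, 2020, 2024), given other mediation bounds (Sjölander and Waernbaum, 2024), and carried the factor to principal stratification (Chen et al., 2026) and networks (Clark, 2026).

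The original proof first reduces the confounder to two levels. It then introduces an auxiliary ratio, separates cases according to whether that ratio exceeds one, and maximizes a fractional linear function. A supremum over the mediator and a further monotonicity argument finish it. We replace all of these steps by

$$
\sum_u \left\{r(u)-\frac{\mu}{\delta}\right\}\left\{p_0(u)-\frac{p_1(u)}{\gamma}\right\}\ \ge\ 0 .
$$

Here, at a fixed mediator level, $p_1$ and $p_0$ are the confounder distributions among the exposed and the unexposed, $r$ is the risk under exposure, and $\mu=\sum_u r(u)p_1(u)$. The definitions of $\delta$ and $\gamma$ make the two factors nonnegative. Multiplying out and averaging over the mediator gives the bound.

The bounds, and the two-point configuration behind their sharpness, are due to Ding and VanderWeele (2016a,b). Multiplying two nonnegative slacks is a classical device (McCormick, 1976; Bhatia and Davis, 2000). So is subtracting a multiple of one probability measure from another (Nummelin, 1978), which Dorn et al. (2021) use in a different sensitivity model. Our contribution is the resulting proof. We know of no earlier proof of the bounding factor by this identity, although we have not examined the proofs in all the later papers above.

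## 2 Notation and Assumptions

We consider a binary exposure $A$, a mediator $M$, a binary outcome $Y$, and measured and unmeasured baseline covariates $C$ and $U$. The variables $M$, $C$ and $U$ may be discrete, continuous or vector valued. Everything is conditional on a fixed value $C=c$, which we omit from the notation, and $0<\operatorname{pr}(A=1)<1$.

The potential values $M_a$, $Y_{am}$ and $Y_a=Y_{aM_a}$ satisfy consistency: $M=M_A$ and $Y=Y_{AM}$. The assumptions are those of Ding and VanderWeele (2016b): for all $a$, $a^*$ and $m$,

$$
Y_{am}\perp A\mid U,\qquad Y_{am}\perp M\mid (A,U),\qquad M_a\perp A\mid U,\qquad Y_{am}\perp M_{a^*}\mid U, \tag{1}
$$

and

$$
A\perp U. \tag{2}
$$

For a continuous mediator we adopt the usual convention that versions of the conditional probabilities can be chosen for which (1) holds simultaneously in $m$.

Write

$$
q=\operatorname{pr}(Y_{1M_0}=1),\qquad \pi_a=\operatorname{pr}(Y_{aM_a}=1).
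$$

The natural direct and indirect effects, on the risk ratio and risk difference scales, are

$$
\mathrm{NDE}^{\rm true}_{\rm RR}=\frac{q}{\pi_0},\qquad
\mathrm{NIE}^{\rm true}_{\rm RR}=\frac{\pi_1}{q},\qquad
\mathrm{NDE}^{\rm true}_{\rm RD}=q-\pi_0,\qquad
\mathrm{NIE}^{\rm true}_{\rm RD}=\pi_1-q.
$$

Whenever a ratio of effects or risks appears, its denominator is assumed positive.

## 3 Identification Formulas

Let $G$ be the distribution of $M$ given $A=0$, and let $F_{am}$ be the distribution of $U$ given $(A=a,M=m)$. Define

$$
r_m(u)=\operatorname{pr}(Y_{1m}=1\mid U=u),\qquad \mu_m=\operatorname{pr}(Y=1\mid A=1,M=m).
$$

By (1), $r_m(u)=\operatorname{pr}(Y=1\mid A=1,m,u)$ wherever the right side is defined. For the observed effects to exist, $G$ must be absolutely continuous with respect to the distribution of $M$ given $A=1$, and we assume this.

Appendix A derives the standard formulas

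$$
\pi_a=\operatorname{pr}(Y=1\mid A=a),\qquad
\mu_m=\int r_m\,dF_{1m},\qquad
q=\int\!\left(\int r_m\,dF_{0m}\right)G(dm). \tag{3}
$$

An analysis that ignores $U$ replaces $q$ by $Q=\int\mu_m\,G(dm)$, and so reports

$$
\mathrm{NDE}^{\rm obs}_{\rm RR}=\frac{Q}{\pi_0},\qquad \mathrm{NIE}^{\rm obs}_{\rm RR}=\frac{\pi_1}{Q}.
$$

The task is therefore to compare $q$ with $Q$.

## 4 Sensitivity Analysis by a Product Identity

### 4.1 The Two Parameters and the Bounding Factor

The parameters that Ding and VanderWeele (2016b) denote by $\mathrm{RR}_{AU\mid(M,c)}$ and $\mathrm{RR}_{UY\mid(A=1,M,c)}$ are

$$
\gamma=\sup_m\sup_u\frac{dF_{1m}}{dF_{0m}}(u),\qquad
\delta=\sup_m\frac{\sup_u r_m(u)}{\inf_u r_m(u)}.
$$

Here $m$ ranges over the values that $M$ takes among the unexposed, $0/0$ is read as $1$, and $\gamma=\infty$ if the derivative does not exist. Both parameters are at least one. The bounding factor $\mathrm{BF}=\gamma\delta/(\gamma+\delta-1)$ is most convenient in the form

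$$
\frac1{\mathrm{BF}}=\frac1\gamma+\frac1\delta-\frac1{\gamma\delta}. \tag{4}
$$

With $1/\infty=0$, this also covers infinite parameters.

### 4.2 The Bound for the Natural Direct Effect

**Theorem 1** (Ding and VanderWeele, 2016b, Theorem 1). *Under (1) and (2),*

$$
\mathrm{NDE}^{\rm true}_{\rm RR}\ \ge\ \mathrm{NDE}^{\rm obs}_{\rm RR}\big/\mathrm{BF}.
$$

*The bound is sharp. For any finite $\gamma,\delta\ge1$ and any positive value of $\mathrm{NDE}^{\rm obs}_{\rm RR}$, equality holds in a model with these values in which $U$ and $M$ are binary.*

The proof is in Appendix B. The attaining model has empty $(A,M,U)$ cells, as does the original one. It is a limit of models with the same $\gamma$ and $\delta$ and no empty cells, so requiring positivity does not improve the constant.

Sharpness has its original meaning here: no smaller function of $\gamma$ and $\delta$ can replace $\mathrm{BF}$. It does not assert attainment at every prescribed distribution of $(A,M,Y)$.

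### 4.3 Indirect Effects and the Risk Difference Scale

**Theorem 2** (Ding and VanderWeele, 2016b, Theorems 2–4). *Under (1) and (2), the following bounds hold and are sharp:*

$$
\mathrm{NIE}^{\rm true}_{\rm RR}\le \mathrm{NIE}^{\rm obs}_{\rm RR}\times\mathrm{BF},\qquad
\mathrm{NDE}^{\rm true}_{\rm RD}\ge \frac{Q}{\mathrm{BF}}-\pi_0,\qquad
\mathrm{NIE}^{\rm true}_{\rm RD}\le \pi_1-\frac{Q}{\mathrm{BF}}.
$$

### 4.4 Cornfield-Type Thresholds

Theorem 1 also says how strong a confounder must be to produce a given bias, in the spirit of Cornfield et al. (1959).

**Theorem 3** (Ding and VanderWeele, 2016b, Theorem 5). *Under (1) and (2), if $\rho=\mathrm{NDE}^{\rm obs}_{\rm RR}/\mathrm{NDE}^{\rm true}_{\rm RR}>1$, then*

$$
\left(1-\frac1\gamma\right)\left(1-\frac1\delta\right)\ \ge\ 1-\frac1\rho. \tag{5}
$$

*In particular, $\min(\gamma,\delta)\ge\rho$ and $\max(\gamma,\delta)\ge\rho+\{\rho(\rho-1)\}^{1/2}$.*

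## 5 Illustration

VanderWeele et al. (2012) estimated a direct effect of $1.72$, with lower confidence limit $1.34$, for variants on chromosome 15q25.1 and lung cancer, taking smoking as the mediator. To explain away the estimate, the product in (5) must reach $1-1/1.72=0.419$. With equal parameters this requires $\gamma=\delta\ge2.83$.

If $\gamma\le1.40$, the first factor in (5) is at most $0.286$, so no value of $\delta$ explains away the estimate. Moving the lower limit to one then requires $1-1/\delta\ge0.888$, that is, $\delta\ge8.93$.

## 6 Discussion

The identity is linear in the outcome risks and uses the same constant at every mediator level. It can therefore be averaged over the mediator directly. It also gives the exact gap in the bound, from which Appendix C reads off the cases of equality. Appendix D covers nonnegative outcomes and the failure of (2).

In the attaining model the mediator has the same nondegenerate distribution in both exposure groups, while $\gamma$ is arbitrary. So attainment does not need a degenerate mediator, and $A\perp M$ alone does not force $\gamma=1$.

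## References

Bhatia, R. and Davis, C. (2000). A better bound on the variance. *Am. Math. Monthly* 107, 353–357.

Chen, X., Harhay, M. O. and Li, F. (2026). Beyond principal ignorability: Sharp sensitivity bounds for principal stratification. arXiv:2606.01669.

Clark, D. A. (2026). Sensitivity bounds and conservative inference for contagion under latent homophily. arXiv:2606.18197.

Cornfield, J., Haenszel, W., Hammond, E. C., et al. (1959). Smoking and lung cancer: Recent evidence and a discussion of some questions. *J. Natl. Cancer Inst.* 22, 173–203.

Ding, P. (2023). *A First Course in Causal Inference*. arXiv:2305.18793.

Ding, P. and VanderWeele, T. J. (2016a). Sensitivity analysis without assumptions. *Epidemiology* 27, 368–377.

Ding, P. and VanderWeele, T. J. (2016b). Sharp sensitivity bounds for mediation under unmeasured mediator-outcome confounding. *Biometrika* 103, 483–490. arXiv:1601.05155.

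Dorn, J., Guo, K. and Kallus, N. (2021). Doubly-valid/doubly-sharp sensitivity analysis for causal inference with unmeasured confounding. arXiv:2112.11449.

McCormick, G. P. (1976). Computability of global solutions to factorable nonconvex programs: Part I. Convex underestimating problems. *Math. Program.* 10, 147–175.

Nummelin, E. (1978). A splitting technique for Harris recurrent Markov chains. *Z. Wahrsch. verw. Gebiete* 43, 309–318.

Pearl, J. (2001). Direct and indirect effects. In *Proc. 17th Conf. Uncertainty in Artificial Intelligence*, 411–420.

Robins, J. M. and Greenland, S. (1992). Identifiability and exchangeability for direct and indirect effects. *Epidemiology* 3, 143–155.

Sjölander, A. (2020). A note on a sensitivity analysis for unmeasured confounding, and the related E-value. *J. Causal Inference* 8, 229–248.

Sjölander, A. (2024). Sharp bounds for causal effects based on Ding and VanderWeele's sensitivity parameters. *J. Causal Inference*, doi:10.1515/jci-2023-0019.

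Sjölander, A. and Waernbaum, I. (2024). Improved sensitivity bounds for mediation under unmeasured mediator–outcome confounding. *J. Causal Inference*, doi:10.1515/jci-2023-0070.

VanderWeele, T. J., Asomaning, K., Tchetgen Tchetgen, E. J., et al. (2012). Genetic variants on 15q25.1, smoking, and lung cancer: An assessment of mediation and interaction. *Am. J. Epidemiol.* 175, 1013–1020.

VanderWeele, T. J. and Ding, P. (2017). Sensitivity analysis in observational research: Introducing the E-value. *Ann. Intern. Med.* 167, 268–274.

# Supplementary Material

Appendices A and B contain the complete proofs of the theorems. Appendices C and D are complements, and the proofs do not use them.

## Appendix A. Derivation of the Formulas in (3)

This is the argument of Pearl (2001), applied given $U$. Put $r_{am}(u)=\operatorname{pr}(Y_{am}=1\mid u)$, so that $r_{1m}=r_m$. Consistency and the first two conditions in (1) give

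$$
\operatorname{pr}(Y=1\mid A=a,m,u)=r_{am}(u). \tag{A.1}
$$

Taking $a=1$ and averaging over $F_{1m}$ gives the formula for $\mu_m$.

The third condition in (1), together with (2), makes $(M_{a^*},U)$ independent of $A$. By consistency, its distribution is that of $(M,U)$ given $A=a^*$. The fourth condition gives $\operatorname{pr}(Y_{aM_{a^*}}=1\mid M_{a^*}=m,u)=r_{am}(u)$. Hence

$$
\operatorname{pr}(Y_{aM_{a^*}}=1)=E\{r_{aM}(U)\mid A=a^*\}.
$$

For $(a,a^*)=(1,0)$ this is the formula for $q$. For $a=a^*$, the right side equals $\operatorname{pr}(Y=1\mid A=a)$ by (A.1). $\square$

## Appendix B. Proofs of the Theorems

**Proof of Theorem 1.** *The bound.* The definition of $\gamma$ makes $F_{0m}-F_{1m}/\gamma$ a nonnegative measure. Since $\mu_m$ is an average of $r_m$, the definition of $\delta$ gives $r_m\ge\sup_u r_m(u)/\delta\ge\mu_m/\delta$. Therefore

$$
0\ \le\ \int\left(r_m-\frac{\mu_m}{\delta}\right)d\left(F_{0m}-\frac{F_{1m}}{\gamma}\right)
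=\int r_m\,dF_{0m}-\mu_m\left(\frac1\gamma+\frac1\delta-\frac1{\gamma\delta}\right). \tag{A.2}
$$

Integrating against $G$ and using (3) and (4) gives $q\ge Q/\mathrm{BF}$. Division by $\pi_0$ gives the bound.

*Sharpness.* Fix $s\in(0,1]$ and $\kappa_0,\kappa_1\in(0,1)$. Let $A$ and $U$ be independent Bernoulli$(1/2)$ variables. Given $(A,U)$, draw the binary variables $M_0$, $M_1$ and $Y_{am}$ $(a,m=0,1)$ independently, so that:

- $M_1=U$ with probability $s$, and $M_0=U$ with probability $s/\gamma$;
- $Y_{1m}=1$ with probability $\kappa_1$ if $U=m$, and with probability $\kappa_1/\delta$ otherwise;
- $Y_{0m}=1$ with probability $\kappa_0$.

Set $M=M_A$ and $Y=Y_{AM}$. Conditions (1) and (2) hold by construction, and the second parameter equals $\delta$. By Bayes' rule, $F_{1m}\{m\}=s$ and $F_{0m}\{m\}=s/\gamma$. Their ratio is $\gamma$, and the ratio at the other value of $u$ is at most one, so the first parameter equals $\gamma$. By (3),

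$$
Q=\kappa_1\left(s+\frac{1-s}{\delta}\right),\qquad
q=\kappa_1\left(\frac s\gamma+\frac{1-s/\gamma}{\delta}\right).
$$

At $s=1$ we obtain $q=Q/\mathrm{BF}$, and $\mathrm{NDE}^{\rm obs}_{\rm RR}=\kappa_1/\kappa_0$ can be any positive number. For $s<1$ every cell has positive probability, and $Q/q\to\mathrm{BF}$ as $s\uparrow1$. $\square$

**Proof of Theorem 2.** Substitute $q\ge Q/\mathrm{BF}$ into $\pi_1/q$, $q-\pi_0$ and $\pi_1-q$. The model above with $s=1$ gives equality in all three. $\square$

**Proof of Theorem 3.** Theorem 1 says that $\rho\le\mathrm{BF}$, and (4) says that $1-1/\mathrm{BF}=(1-1/\gamma)(1-1/\delta)$. This proves (5). Both factors lie in $[0,1]$, so each is at least $1-1/\rho$, which gives $\min(\gamma,\delta)\ge\rho$. The larger factor is at least $(1-1/\rho)^{1/2}$, so

$$
\max(\gamma,\delta)\ \ge\ \frac1{1-(1-1/\rho)^{1/2}}=\rho+\{\rho(\rho-1)\}^{1/2}.\qquad\square
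$$

## Appendix C. The Cases of Equality

The gap $q-Q/\mathrm{BF}$ is the $G$-average of the integral in (A.2). Equality in Theorem 1 therefore holds if and only if, for $G$-almost every $m$, the measure $F_{0m}-F_{1m}/\gamma$ is concentrated on

$$
L_m=\{u:r_m(u)=\mu_m/\delta\}.
$$

The degenerate case described by Ding and VanderWeele (2016b) is one instance. Take $\operatorname{pr}(U=1)=1/\gamma$, $M_0=1$ and $M_1=U$, with the outcomes of Appendix B.

Exact attainment requires a failure of positivity when $1<\gamma,\delta<\infty$. Suppose that the condition above holds at some $m$ with $\mu_m>0$. Then $F_{0m}(L_m)\ge1-1/\gamma>0$, so $L_m$ is nonempty and $\sup_u r_m(u)\le\delta(\mu_m/\delta)=\mu_m$. Since $\mu_m$ is the $F_{1m}$-mean of $r_m$, it follows that $r_m=\mu_m$ almost surely under $F_{1m}$. Thus $F_{1m}(L_m)=0$, although $F_{0m}(L_m)>0$. This agrees with Clark (2026, Lemma 4.1), who states sharpness in the closure of the common-support model.

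## Appendix D. Extensions

Both extensions are due to Ding and VanderWeele (2016b), and both follow from (A.2).

*Nonnegative outcomes.* Replace each outcome probability by the corresponding mean, assumed finite. Appendix A and inequality (A.2) are unchanged, so the bounds hold for mean ratios and mean differences.

*Dependence between $A$ and $U$.* Drop (2). Consistency and the first two conditions in (1) still give the formula for $\mu_m$, as well as

$$
\operatorname{pr}(Y_{1M_0}=1\mid A=0)=\int\!\left(\int r_m\,dF_{0m}\right)G(dm),\qquad
\operatorname{pr}(Y_{0M_0}=1\mid A=0)=\operatorname{pr}(Y=1\mid A=0).
$$

Integrating (A.2) against $G$ then gives both direct effect bounds for the unexposed population.
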